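\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\ee}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spann}{\operatorname{span}}

\title{\textbf{Nearly Optimal Kolmogorov Widths via Analytic Discs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Li and Zhang: if a compact subset of a complex Banach space has Kolmogorov widths $O(n^{-s})$, then its image under a holomorphic mapping has widths $O(n^{-t})$ for all $t<s$. We pass an analytic disc through each point of the set and truncate a Taylor series in one complex variable. Cauchy's estimate bounds the error, and a count of monomials bounds the dimension. The same argument also yields their estimate for exponentially decaying widths.
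\end{abstract}

\section{Introduction}\label{sec:intro}

Reduced models of a parametrized partial differential equation (PDE) approximate all of its solutions from one linear space of small dimension. The limits of this approach are measured by the Kolmogorov widths \cite{Pinkus}, which for a compact subset $\K$ of a Banach space $X$ are
\[
d_n(\K)_X:=\inf_{\dim V\le n}\ \sup_{x\in\K}\ \inf_{v\in V}\|x-v\|_X,
\]
where $V$ ranges over the linear subspaces of $X$. In applications, $\K$ is the set of parameters, and a mapping $u$ sends each parameter to the corresponding solution in a Banach space $Y$. When $Y$ is a Hilbert space, greedy reduced basis algorithms attain any algebraic rate at which $d_n(u(\K))_Y$ decays \cite{Binev}. The widths of $\K$ are usually much easier to estimate than those of $u(\K)$, and $u$ is holomorphic for many PDEs \cite{CDActa}. One therefore wishes to transfer rates from $\K$ to $u(\K)$ by holomorphy alone.

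Cohen and DeVore \cite{CD} showed that a rate $s>1$ for $\K$ gives every rate $t<s-1$ for $u(\K)$, and asked whether this loss is necessary. Better bounds for particular elliptic problems were found by Bachmayr and Cohen \cite{BC}. Li and Zhang \cite{LZ} settled the general question by reaching every $t<s$, and showed that $t=s$ can fail for a quadratic mapping. Their proof, the only earlier one we know, expands $u$ into an infinite family of multilinear blocks. It estimates the norm and the dimension of each block, and then selects blocks by a weighted $\ell_p$ truncation lemma.

Our aim is a simpler proof of their main theorem, which we now state. We apply Cauchy's estimate to a single function of one complex variable, so that no individual multilinear term has to be estimated.

\begin{theorem}[Theorem 1.1 from \cite{LZ}]\label{thm:alg}
Let $X$ and $Y$ be complex Banach spaces, let $\K$ be a compact subset of an open set $\mathcal O\subset X$, and let $u:\mathcal O\to Y$ be holomorphic and bounded. Then, whenever $0<t<s$,
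\[
\sup_{n\ge1}n^s d_n(\K)_X<\infty
\quad\Longrightarrow\quad
\sup_{n\ge1}n^t d_n(u(\K))_Y<\infty .
\]
\end{theorem}

A different choice of parameters in the same argument gives the other upper bound of \cite{LZ}, which is also shown there to be sharp.

\begin{theorem}[Theorem 1.3 from \cite{LZ}]\label{thm:exp}
Let $\K$ and $u$ be as in Theorem~\ref{thm:alg}. If $d_n(\K)_X=O(\ee^{-c_0n^\alpha})$ with $c_0,\alpha>0$, then for some $c_1>0$,
\[
d_n(u(\K))_Y=O\bigl(\ee^{-c_1[\log(n+2)]^{\alpha+1}}\bigr).
\]
\end{theorem}

Several ingredients come from earlier work. Finite coverings of $\K$ and telescoping sums of approximants are used in both \cite{CD} and \cite{LZ}, and the approximation spaces there are, like ours, spanned by derivatives of $u$. Our count of monomials is Rankin's trick applied to an Euler product. Such products are familiar in sparse polynomial approximation \cite{CDS,BCM}, and Li and Zhang use one, together with the symmetry of the derivatives, in the exponential case \cite[Section~5.1]{LZ}. What we add is to take the terms of the telescoping sum as the Taylor coefficients of an analytic disc, and to truncate in the variable of that disc. This step is in the spirit of Bernstein's theorem on analytic functions and of the complex interpolation method.

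Section~\ref{sec:prelim} fixes notation and states two textbook facts. Theorems~\ref{thm:alg} and~\ref{thm:exp} are proved in Sections~\ref{sec:alg} and~\ref{sec:exp}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on, $\K\ne\emptyset$ and $u$ are as in Theorem~\ref{thm:alg}, and $B:=\sup_{x\in\mathcal O}\|u(x)\|_Y$. Using compactness, we fix $\rho>0$ such that every open ball of radius $\rho$ centered in $\K$ lies in $\mathcal O$. We put $\Delta:=\{z\in\mathbb C:|z|<2\}$, and $\#\A$ is the number of elements of a set $\A$.

\subsection{Complex analysis in Banach spaces}

A mapping is holomorphic if it is complex Fr\'echet differentiable or, equivalently, if it is locally the uniform sum of a power series. Besides the chain rule, we need the following standard facts; see \cite{Mujica}.

\begin{lemma}[Higher derivatives]\label{lem:smooth}
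A holomorphic mapping $u:\mathcal O\to Y$ has Fr\'echet derivatives of all orders, and each $D^ju(a):X^j\to Y$ is symmetric and $j$-linear over $\mathbb C$.
\end{lemma}

\begin{lemma}[Cauchy's estimate]\label{lem:cauchy}
If $f:\Delta\to Y$ is holomorphic and $\|f(z)\|_Y\le B$ on $\Delta$, then the Taylor series of $f$ at $0$ converges to $f$ on $\Delta$, and $\|f^{(\ell)}(0)\|_Y/\ell!\le B2^{-\ell}$ for all $\ell\ge0$.
\end{lemma}

For $j=0$, the expression $D^ju(a)(v_1,\dots,v_j)$ stands for $u(a)$.

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

\subsection{Approximation along analytic discs}

\begin{lemma}\label{lem:disc}
Let $\A\subset\K$ be finite, and for $k\ge1$ let $E_k\subset X$ be a subspace of finite dimension $n_k\ge0$. Assume that each $x\in\K$ can be written as
\begin{equation}\label{eq:rep}
x=a+\sum_{k\ge1}g_k,\qquad a\in\A,\quad g_k\in E_k,\quad \sum_{k\ge1}2^k\|g_k\|_X<\rho .
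\end{equation}
Then for every integer $m\ge0$ there is a subspace $W_m\subset Y$ such that
\begin{equation}\label{eq:error}
\sup_{x\in\K}\dist(u(x),W_m)\le B2^{-m}
\end{equation}
and, for every $q>1$,
\begin{equation}\label{eq:dim}
\dim W_m\le(\#\A)\,Z(q)\,q^m,\qquad Z(q):=\prod_{k\ge1}(1-q^{-k})^{-n_k}\in[1,\infty].
\end{equation}
\end{lemma}

\begin{proof}
Take any basis $(e_{k,i})_{1\le i\le n_k}$ of each $E_k$, and define
\[
W_m:=\spann\bigl\{D^ju(a)(e_{k_1,i_1},\dots,e_{k_j,i_j}):\ a\in\A,\ j\ge0,\ k_1+\dots+k_j\le m\bigr\}.
\]

\noindent\textbf{Step 1: The error.}
Given $x\in\K$ written as in \eqref{eq:rep}, set
\[
\gamma(z):=a+\sum_{k\ge1}z^kg_k,\qquad z\in\Delta .
\]
Then $\gamma$ is holomorphic, $\gamma(1)=x$, and $\|\gamma(z)-a\|_X<\rho$, so $\gamma(\Delta)\subset\mathcal O$. Lemma~\ref{lem:cauchy}, applied to $f:=u\circ\gamma$ at $z=1$, gives
\[
\Bigl\|u(x)-\sum_{\ell=0}^m\frac{f^{(\ell)}(0)}{\ell!}\Bigr\|_Y\le\sum_{\ell>m}B2^{-\ell}=B2^{-m}.
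\]
By induction on $\ell$, the derivative $f^{(\ell)}(z)$ is a finite sum of terms
\[
D^ju(\gamma(z))\bigl(\gamma^{(k_1)}(z),\dots,\gamma^{(k_j)}(z)\bigr),
\qquad k_1,\dots,k_j\ge1,\quad k_1+\dots+k_j=\ell .
\]
Indeed, differentiating such a term produces terms in which either a new argument $\gamma'(z)$ is inserted or one of $k_1,\dots,k_j$ is raised by one. At $z=0$ we have $\gamma(0)=a$ and $\gamma^{(k)}(0)=k!\,g_k\in E_k$. By multilinearity, $f^{(\ell)}(0)\in W_m$ for all $\ell\le m$, which proves \eqref{eq:error}.

\medskip
\noindent\textbf{Step 2: The dimension.}
Since $D^ju(a)$ is symmetric, a vector in the spanning set of $W_m$ is determined by $a$ and by the number of times $\nu_{k,i}$ that each pair $(k,i)$ occurs among its indices. These numbers satisfy $w(\nu):=\sum_{k,i}k\,\nu_{k,i}\le m$. Letting $\nu$ range over all finitely supported families of nonnegative integers, we get
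\[
\#\{\nu:w(\nu)\le m\}\le\sum_\nu q^{m-w(\nu)}
=q^m\prod_{k\ge1}\bigl(1+q^{-k}+q^{-2k}+\cdots\bigr)^{n_k}=q^mZ(q).
\]
This proves \eqref{eq:dim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

\noindent\textbf{Step 1: Telescoping.}
For $k\ge0$, put
\[
\varepsilon_k:=\frac{\rho}{6}\,(k+1)^{-2}\,2^{-k}.
\]
Cover $\K$ by finitely many open balls of radius $\varepsilon_0$ centered in $\K$. Let $\A$ be the set of their centers, and let $V_0:=\spann\A$. Since $d_n(\K)_X=O(n^{-s})$, for each $k\ge1$ there is a subspace $V_k\subset X$ with
\[
\sup_{x\in\K}\dist(x,V_k)<\varepsilon_k,\qquad \dim V_k=O(\varepsilon_k^{-1/s}).
\]
Thus $E_k:=V_k+V_{k-1}$ has dimension $n_k=O(k^{2/s}2^{k/s})$.

Given $x\in\K$, choose $x_0\in\A$ and $x_k\in V_k$ such that $\|x-x_k\|_X<\varepsilon_k$ for all $k\ge0$. Then \eqref{eq:rep} holds with $a:=x_0$ and $g_k:=x_k-x_{k-1}$, because $x_k\to x$ and
\[
\sum_{k\ge1}2^k\|g_k\|_X\le\sum_{k\ge1}2^k(\varepsilon_k+\varepsilon_{k-1})
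\le3\sum_{k\ge0}2^k\varepsilon_k=\frac\rho2\sum_{k\ge0}\frac1{(k+1)^2}<\rho .
\]

\noindent\textbf{Step 2: The width estimate.}
Apply Lemma~\ref{lem:disc} with $q:=2^{1/t}$. Since $q>2^{1/s}$,
\[
\log Z(q)=\sum_{k\ge1}n_k\log\Bigl(1+\frac1{q^k-1}\Bigr)\le\sum_{k\ge1}\frac{n_k}{q^k-1}<\infty .
\]
Hence $\dim W_m\le M2^{m/t}$ with $M:=(\#\A)Z(q)<\infty$. For $n\ge M$, take $m:=\lfloor t\log_2(n/M)\rfloor$. Then $\dim W_m\le n$, and \eqref{eq:error} yields
\[
d_n(u(\K))_Y\le B2^{-m}\le2BM^t\,n^{-t}.
\]
For $1\le n<M$ the final bound holds as well, because $d_n(u(\K))_Y\le B$. \qed

\begin{remark}
The loss of one power in \cite{CD} comes from estimating the coordinates of each $g_k$ separately. In \cite{LZ} it is avoided by estimating whole multilinear blocks. That requires the polarization inequality for the norms of $D^ju(a)$, an absolutely convergent expansion over all blocks, a starting level chosen to make a weighted $\ell_p$ sum less than one, and a lemma that selects the blocks. None of these is needed above. Cauchy's estimate bounds the sum of all terms with $w(\nu)=\ell$ at once, and coordinates serve only for counting, which is why arbitrary bases will do. Also, one sequence of spaces $W_m$ serves every $t<s$.
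\end{remark}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We use Lemma~\ref{lem:disc} again, now with a lacunary series $\gamma$.

\medskip
\noindent\textbf{Step 1: Telescoping.}
Put $\varepsilon_j:=\frac\rho4\,2^{-j}4^{-2^j}$ for $j\ge0$, and choose $\A$, $V_j$ and $x_j$ for these tolerances as in the preceding proof. The hypothesis now allows $\dim V_j=O(2^{j/\alpha})$. For $j\ge1$, set
\[
E_{2^j}:=V_j+V_{j-1},\qquad g_{2^j}:=x_j-x_{j-1},
\]
and let $E_k:=\{0\}$ and $g_k:=0$ for all other $k$. Then \eqref{eq:rep} holds with $a:=x_0$, since
\[
\sum_{k\ge1}2^k\|g_k\|_X<\sum_{j\ge1}2^{2^j}\cdot2\varepsilon_{j-1}=\rho\sum_{j\ge1}2^{-j}=\rho .
\]

\noindent\textbf{Step 2: The width estimate.}
The function $\varphi(y):=-\log(1-\ee^{-y})$ is positive and decreasing on $(0,\infty)$. For $\tau>0$, comparing the $j$-th term below with an integral over $[2^{j-1},2^j]$ gives
\[
\log Z(\ee^\tau)\le C\sum_{j\ge1}2^{j/\alpha}\varphi(2^j\tau)
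\le C'\int_0^\infty y^{1/\alpha-1}\varphi(\tau y)\,dy=C''\tau^{-1/\alpha},
\]
with constants independent of $\tau$. The integral is finite because $\varphi$ grows logarithmically at $0$ and decays exponentially at infinity. For $m\ge1$, we use \eqref{eq:dim} with $q=\ee^\tau$ and $\tau:=m^{-\alpha/(\alpha+1)}$ to obtain
\[
\dim W_m\le\exp\bigl(Lm^{1/(\alpha+1)}\bigr),\qquad L:=1+C''+\log\#\A .
\]
For $n\ge\ee^L$, take $m:=\lfloor(L^{-1}\log n)^{\alpha+1}\rfloor\ge1$. Then $\dim W_m\le n$. As $\log(n+2)\le2\log n$, the bound \eqref{eq:error} yields
\[
d_n(u(\K))_Y\le B2^{-m}\le2B\,\ee^{-c_1[\log(n+2)]^{\alpha+1}},\qquad c_1:=(2L)^{-\alpha-1}\log2 .
\]
The finitely many smaller $n$ are covered by $d_n(u(\K))_Y\le B$. \qed

\section{Conclusion}\label{sec:concl}

Both upper bounds of Li and Zhang follow from one observation. Every point of $\K$ lies on an analytic disc in $\mathcal O$ whose center belongs to a fixed finite set and whose Taylor coefficients belong to fixed finite-dimensional spaces, and composition with $u$ preserves this structure. The error of truncation is then $B2^{-m}$ whatever the widths of $\K$ are. Those widths affect the rate only through the product $Z(q)$ that bounds the dimension.

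\end{document}
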